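\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pro}{{\sf P}}
\newcommand{\Exp}{{\sf E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of asymptotic optimality in sequential multiple testing with prior information on the number of signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song and Fellouris showed that, for independent streams of i.i.d.\ data, the gap rule and the gap-intersection rule minimize the expected sample size to first order, under every signal configuration, as the two familywise error levels vanish at arbitrary rates. We give a short, self-contained proof that treats both rules at once. It follows one quantity, the amount by which the log-likelihood ratios fall short of the levels dictated by the error constraints. Every admissible test stops with a small shortfall, and the two rules make up any shortfall at a linear cost. These two inequalities give both the lower and the upper bound. Under the original second moment condition no limit theorem is used, and the law of large numbers removes that condition. Combining the two inequalities also shows that the rules are optimal up to an additive constant, unless one error level is extremely small relative to the other.
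\end{abstract}

\section{Introduction}

In sequential multiple testing, $K$ data streams are observed in parallel, and one must decide when to stop and which streams contain signal. Since the sample size is not fixed, the familywise errors of both types can be controlled, as in \citet{DB12} and \citet{BS14}. \citet{SF17} determined how many observations this requires when the number of signals is known, or is known to lie between two bounds. Their main result (Theorems 5.3 and 5.5 there) is that the \emph{gap rule} in the first case, and the \emph{gap-intersection rule} in the second, are asymptotically optimal, with an explicit first-order expression for the expected sample size.

The original proof has two unrelated halves. The lower bound comes from the data processing inequality and the properties of the binary Kullback--Leibler divergence. The upper bound comes from a theorem of \citet{Mei08} on the first time that several random walks are simultaneously large. That theorem assumes second moments, and its extension to dependent walks is quoted rather than proved. The two bounds are then matched case by case.

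Later work has weakened the assumptions. \citet{SF19} and \citet{XF23} allow temporal dependence and, for i.i.d.\ data, require only finite Kullback--Leibler numbers. \citet{Xing26} treats several hypotheses per stream under the latter condition. The most elementary route that we know is that of \citet{XF23}. There the lower bound rests on the strong law, and the upper bound on the summability, for every $\epsilon>0$, of the probabilities that a log-likelihood ratio lags $\epsilon n$ behind its mean, which in the i.i.d.\ case follows from Chernoff's bound. In another direction, \citet{LS26} proved that several procedures, including the gap rule, are optimal up to an additive constant. They assume second moments and use the Bayesian theory of \citet{Lor67}.

The contribution of this note is a proof in which both halves are statements about the same quantity. Before a test can report the true set of signals, it needs a certain amount of evidence against each neighboring set. We call the missing amount the \emph{shortfall}, and prove two non-asymptotic inequalities.
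\begin{enumerate}
\item[(i)] When any admissible test stops, its expected shortfall is small (Lemma~\ref{lem:small}).
\item[(ii)] After any stopping time, the two rules need an expected number of further observations that is at most linear in the shortfall (Lemma~\ref{lem:catch}).
\end{enumerate}
The lower bound is (i) together with Wald's identity. The upper bound is (ii) at a deterministic time. The simplification is that the slope in (ii) does not matter, because it only multiplies a remainder term. One crude bound, based on the Hellinger affinity, is therefore enough. There is no renewal theory, uniform integrability, strong law or information inequality, no exponent to tune, and no $\epsilon$ to send to zero. Moreover, (ii) at the stopping time of a competing test gives additive optimality in two lines, without a Bayesian problem.

Several ingredients are not ours. The error control argument of Section~\ref{sec:proc} is that of \citet{SF17}, and is repeated for completeness. The neighboring sets appear in their lower bound, and \citet{Xing26} organizes his procedure around such minimal alternatives. Lemma~\ref{lem:small} is a variant of the change of measure of \citet{Wald45}, and exponential tail bounds for stopping times of this type are classical \citep{Che59}. Comparing a likelihood ratio rule directly with its competitors, and paying a bounded price for continuing to sample, are ideas of \citet{Lor67,Lor72}. A restart from residual levels is also used by \citet{LL26}, in the comparison of experiments. We have not seen the pair (i)--(ii) used to prove the present theorem.

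Section~\ref{sec:form} sets up the problem. Section~\ref{sec:proc} recalls the two rules and their error control. Section~\ref{sec:opt} contains the proof of optimality, and Section~\ref{sec:concl} discusses its scope.

\section{Problem formulation}\label{sec:form}

Let $[K]:=\{1,\ldots,K\}$. We observe independent streams $\{X^k_n: n\geq 1\}$, $k\in[K]$. Stream $k$ is i.i.d., with density $f_0^k$ (noise) or $f_1^k$ (signal) relative to a $\sigma$-finite measure $\mu^k$. We write $\Pro_A$ and $\Exp_A$ for probability and expectation when $A\subset[K]$ is the set of signals, and $\cF_n$ for the $\sigma$-field generated by all streams up to time $n$.

A test $(T,d)$ is an $\{\cF_n\}$-stopping time $T$ together with an $\cF_T$-measurable set $d\subset[K]$ of declared signals. Given a class $\cP$ of possible signal sets and $\alpha,\beta\in(0,1)$, the \emph{admissible} tests are those in
\[
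\Delta_{\alpha,\beta}(\cP):=\big\{(T,d):\ \Pro_A(d\setminus A\neq\emptyset)\leq\alpha,\ \ \Pro_A(A\setminus d\neq\emptyset)\leq\beta\ \text{ for all } A\in\cP\big\}.
\]
The classes of interest are
\[
\cP_m:=\{A:|A|=m\},\qquad \cP_{\ell,u}:=\{A:\ell\leq|A|\leq u\},
\]
where $1\leq m\leq K-1$ and $0\leq\ell<u\leq K$. The benchmark under $A\in\cP$ is
\[
N_A(\alpha,\beta):=\inf\{\Exp_A[T]:(T,d)\in\Delta_{\alpha,\beta}(\cP)\}.
\]

\subsection{Assumptions and notations}

Our only standing assumption is that, for every $k$,
\begin{equation}\label{KL}
D_0^k:=\int f_0^k\log\frac{f_0^k}{f_1^k}\,d\mu^k\in(0,\infty),\qquad
D_1^k:=\int f_1^k\log\frac{f_1^k}{f_0^k}\,d\mu^k\in(0,\infty).
\end{equation}
\citet{SF17} assume in addition that
\begin{equation}\label{second}
\int f_i^k\,\big(\log (f_1^k/f_0^k)\big)^2\,d\mu^k<\infty,\qquad i=0,1,\quad k\in[K].
\end{equation}
We set $\eta_1^A:=\min_{k\in A}D_1^k$ and $\eta_0^A:=\min_{j\notin A}D_0^j$, with $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. The log-likelihood ratios of stream $k$, and of $\Pro_A$ against $\Pro_C$, are
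\[
\lambda^k(n):=\sum_{i=1}^n\log\frac{f_1^k(X_i^k)}{f_0^k(X_i^k)},\qquad
\lambda^{A,C}(n):=\sum_{k\in A\setminus C}\lambda^k(n)-\sum_{j\in C\setminus A}\lambda^j(n).
\]
Their ordered values are $\lambda^{(1)}(n)\geq\cdots\geq\lambda^{(K)}(n)$, and $p(n)$ is the number of $k$ with $\lambda^k(n)>0$. We write $x^+=\max\{x,0\}$, $x\wedge y=\min\{x,y\}$, $x\vee y=\max\{x,y\}$, and $x\sim y$ for $x/y\to1$. The number $K$ and the densities are fixed throughout.

Let $\sigma$ be a stopping time that is finite $\Pro_A$-a.s., and let $\Gamma\in\cF_\sigma$. Changing measure on each event $\Gamma\cap\{\sigma=n\}$ and summing over $n$ gives
\begin{equation}\label{com}
\Exp_A\big[e^{-\lambda^{A,C}(\sigma)};\Gamma\big]=\Pro_C(\Gamma,\sigma<\infty)\leq\Pro_C(\Gamma).
\end{equation}
In particular, by Markov's inequality,
\begin{equation}\label{markov}
\Pro_A\big(-\lambda^{A,C}(\sigma)\geq x\big)\leq e^{-x}\qquad\text{for all } C\subset[K],\ x>0.
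\end{equation}
We also use three textbook facts. The observations after $\sigma$ are independent of $\cF_\sigma$ and have the same law as the original ones. If $S(n)$ is a sum of $n$ i.i.d.\ integrable functions of the successive observation vectors, with mean $I$ each, then $\Exp[S(\sigma)]=I\,\Exp[\sigma]$ whenever $\Exp[\sigma]<\infty$ (Wald's identity). Finally,
\begin{equation}\label{lln}
\Exp|S(n)-nI|=o(n),
\end{equation}
which is the law of large numbers in $L^1$. If the summands have finite variance $v$, the left side of \eqref{lln} is at most $\sqrt{nv}$ by the Cauchy--Schwarz inequality, and no limit theorem is needed.

\section{The sequential multiple testing procedures}\label{sec:proc}

We recall the two rules and restate them in terms of sets. For $B\subset[K]$, let
\[
x_B(n):=\min_{k\in B}\lambda^k(n),\qquad y_B(n):=\max_{j\notin B}\lambda^j(n).
\]
Both rules stop almost surely under every $A\in\cP$. This follows from Lemma~\ref{lem:catch} with $\sigma=1$, whose proof does not use error control.

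\subsection{Known number of signals}

The gap rule $(T_G,d_G)$ stops at the first $n\geq1$ with $\lambda^{(m)}(n)-\lambda^{(m+1)}(n)\geq c$, and reports the top $m$ streams. The threshold is
\begin{equation}\label{thrG}
c=|\log(\alpha\wedge\beta)|+\log(m(K-m)).
\end{equation}
Equivalently, the rule stops and reports $B$ as soon as some set $B$ satisfies
\begin{equation}\tag{G}
|B|=m,\qquad x_B(n)-y_B(n)\geq c.
\end{equation}

\begin{theorem}\label{thm:errG}
With threshold \eqref{thrG}, $(T_G,d_G)\in\Delta_{\alpha,\beta}(\cP_m)$.
\end{theorem}

\begin{proof}
Let $|A|=m$. If $d_G\neq A$, then $\lambda^j-\lambda^k\geq c$ at time $T_G$ for some $k\in A$ and $j\notin A$. By \eqref{markov} with $C=(A\cup\{j\})\setminus\{k\}$ and a union bound, this has probability at most $m(K-m)e^{-c}=\alpha\wedge\beta$.
\end{proof}

\subsection{Lower and upper bounds on the number of signals}

The gap-intersection rule $(T_{GI},d_{GI})$ stops at the first $n\geq1$ at which one of the following holds:
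\begin{itemize}
\item $\ell>0$, $\lambda^{(\ell+1)}(n)\leq-a$ and $\lambda^{(\ell)}(n)-\lambda^{(\ell+1)}(n)\geq c$;
\item $\ell\leq p(n)\leq u$ and no $\lambda^k(n)$ lies in $(-a,b)$;
\item $u<K$, $\lambda^{(u)}(n)\geq b$ and $\lambda^{(u)}(n)-\lambda^{(u+1)}(n)\geq c'$.
\end{itemize}
It reports the top $(p(n)\vee\ell)\wedge u$ streams. The thresholds are
\begin{equation}\label{thrGI}
\begin{aligned}
a&=|\log\beta|+\log K, &\qquad c'&=|\log\beta|+\log(uK),\\
b&=|\log\alpha|+\log K, & c&=|\log\alpha|+\log((K-\ell)K).
\end{aligned}
\end{equation}
Equivalently, the rule stops and reports $B$ as soon as some set $B$ satisfies one of
\begin{align}
&|B|=\ell, && y_B(n)\leq-a, && x_B(n)-y_B(n)\geq c; \tag{L}\\
&\ell\leq|B|\leq u, && y_B(n)\leq-a, && x_B(n)\geq b; \tag{I}\\
&|B|=u, && x_B(n)\geq b, && x_B(n)-y_B(n)\geq c'. \tag{U}
\end{align}
Indeed, each condition forces $B$ to consist of the top $|B|$ streams. They give $p(n)\leq\ell$, $p(n)=|B|$ and $p(n)\geq u$ respectively, so $B$ is the reported set. When $\ell=0$, (L) is a special case of (I), and so is (U) when $u=K$.

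\begin{theorem}\label{thm:errGI}
With thresholds \eqref{thrGI}, $(T_{GI},d_{GI})\in\Delta_{\alpha,\beta}(\cP_{\ell,u})$.
\end{theorem}

\begin{proof}
Let $\ell\leq|A|\leq u$, and suppose that the reported set $B$ contains some $j\notin A$. Under (I) or (U) we have $\lambda^j\geq b$ upon stopping. Under (L) we have $|B|\leq|A|$, so there is $k\in A\setminus B$, and $\lambda^j-\lambda^k\geq c$. By \eqref{markov} and $|A^c|\leq K-\ell$, the type I error probability is at most
\[
|A^c|\,e^{-b}+|A|\,|A^c|\,e^{-c}\leq\frac{|A^c|}{K}\,\alpha+\frac{|A|}{K}\,\alpha=\alpha.
\]
Symmetrically, if $k\in A\setminus B$, then either $\lambda^k\leq-a$, or (U) holds and $\lambda^j-\lambda^k\geq c'$ for some $j\notin A$. Since $|A|\leq u$, the type II error probability is at most $|A|e^{-a}+|A||A^c|e^{-c'}\leq\beta$.
\end{proof}

\section{Asymptotic optimality}\label{sec:opt}

From now on $(\cP,T^*)$ is either $(\cP_m,T_G)$ or $(\cP_{\ell,u},T_{GI})$, with the above thresholds, and $A\in\cP$ is fixed.

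\subsection{Neighbors and shortfall}

Let $\cN$ be the collection of sets \emph{in $\cP$} obtained from $A$ by adding one stream, deleting one, or swapping one for another. It is not empty. For $C\in\cN$, the process $\lambda^{A,C}$ is a random walk under $\Pro_A$ with drift $I_C>0$, and we attach to it a level $h_C$. In the table, $k\in A$ and $j\notin A$.
\[
\begin{array}{l|c|c|c|l}
C & \lambda^{A,C} & I_C & h_C & \text{belongs to }\cN\\ \hline
A\cup\{j\} & -\lambda^j & D_0^j & |\log\beta| & \text{if }\cP=\cP_{\ell,u},\ |A|<u\\
A\setminus\{k\} & \lambda^k & D_1^k & |\log\alpha| & \text{if }\cP=\cP_{\ell,u},\ |A|>\ell\\
(A\cup\{j\})\setminus\{k\} & \lambda^k-\lambda^j & D_1^k+D_0^j & |\log(\alpha\wedge\beta)| & \text{always}
\end{array}
\]
The next lemma is all that the two main inequalities need to know about the error constraints and the rules.

\begin{lemma}\label{lem:nb}
(a) If $(T,d)\in\Delta_{\alpha,\beta}(\cP)$, then $\Pro_C(d=A)\leq e^{-h_C}$ for all $C\in\cN$.

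(b) If $n\geq1$ and $\lambda^{A,C}(n)\geq h_C+2\log K$ for all $C\in\cN$, then $T^*\leq n$.
\end{lemma}

\begin{proof}
(a) Under $\Pro_C$, reporting $A$ is a type II error in the first row of the table, a type I error in the second, and both in the third.

(b) The number $h_C+2\log K$ is at least $a$ in the first row, at least $b$ in the second, and at least $c$ and $c'$ in the third. Hence $B=A$ satisfies (G) if $\cP=\cP_m$. Otherwise it satisfies (L), (I) or (U), according as $|A|=\ell$, $\ell<|A|<u$ or $|A|=u$.
\end{proof}

We define the \emph{shortfall} against $C$ at time $n$, and the time at which the means of all the walks have reached their levels:
\[
Y_C(n):=\big(h_C-\lambda^{A,C}(n)\big)^+,\qquad L:=\max_{C\in\cN}\frac{h_C}{I_C}.
\]
Note that $L\to\infty$ as $\alpha,\beta\to0$.

\subsection{A lower bound on the optimal performance}

\begin{lemma}\label{lem:small}
If $(T,d)\in\Delta_{\alpha,\beta}(\cP)$ and $\Exp_A[T]<\infty$, then for every $C\in\cN$,
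\[
\Exp_A[Y_C(T)]\leq 2+h_C\,\Pro_A(d\neq A).
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda^{A,C}(T)$. Since $x^+\leq e^x$, we have $Y_C(T)\leq e^{h_C}e^{-\lambda}$, and also $Y_C(T)\leq h_C+e^{-\lambda}$. Use the first bound on $\{d=A\}$ and the second on $\{d\neq A\}$. By \eqref{com},
\[
\Exp_A[Y_C(T)]\leq e^{h_C}\,\Pro_C(d=A)+h_C\,\Pro_A(d\neq A)+1,
\]
and the first term is at most $1$ by Lemma~\ref{lem:nb}(a).
\end{proof}

For such a test $\Pro_A(d\neq A)\leq\alpha+\beta$, so Wald's identity gives
\[
I_C\,\Exp_A[T]=\Exp_A[\lambda^{A,C}(T)]\geq h_C-\Exp_A[Y_C(T)]\geq(1-\alpha-\beta)\,h_C-2.
\]
Choosing the $C$ that attains $L$, we obtain for all $\alpha,\beta\in(0,1)$
\begin{equation}\label{LB}
N_A(\alpha,\beta)\geq(1-\alpha-\beta)\,L-\frac{2}{\min_{C\in\cN}I_C}.
\end{equation}

\subsection{Asymptotic optimality of the two rules}

Define $r$ by $e^{-r}:=\max_k\int(f_0^kf_1^k)^{1/2}\,d\mu^k$. By \eqref{KL}, the laws with densities $f_0^k$ and $f_1^k$ are distinct and equivalent, so $0<r<\infty$ by the Cauchy--Schwarz inequality. By independence, for $C\neq A$ and $n\geq0$,
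\begin{equation}\label{hell}
\Exp_A\big[e^{-\lambda^{A,C}(n)/2}\big]=\prod_{k\in A\triangle C}\Big(\int(f_0^kf_1^k)^{1/2}\,d\mu^k\Big)^n\leq e^{-rn}.
\end{equation}

\begin{lemma}\label{lem:catch}
Let $M:=1+K|\cN|/(1-e^{-r})$. For every stopping time $\sigma\geq1$ with $\Exp_A[\sigma]<\infty$,
\[
\Exp_A[T^*]\leq\Exp_A[\sigma]+\frac1{2r}\sum_{C\in\cN}\Exp_A[Y_C(\sigma)]+M.
\]
\end{lemma}

\begin{proof}
Let $s:=\lceil\sum_{C\in\cN}Y_C(\sigma)/(2r)\rceil$, which is $\cF_\sigma$-measurable, and let $n\geq0$. If $T^*>\sigma+s+n$, then by Lemma~\ref{lem:nb}(b) there is $C\in\cN$ with
\[
Z_C:=\lambda^{A,C}(\sigma+s+n)-\lambda^{A,C}(\sigma)<Y_C(\sigma)+2\log K\leq 2rs+2\log K.
\]
Given $\cF_\sigma$, the variable $Z_C$ is a sum of $s+n$ fresh increments. By \eqref{hell} and Markov's inequality for $e^{-Z_C/2}$,
\[
\Pro_A\big(Z_C<2rs+2\log K\mid\cF_\sigma\big)\leq Ke^{rs}\,e^{-r(s+n)}=Ke^{-rn}.
\]
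Hence $\Pro_A(T^*>\sigma+s+n)\leq K|\cN|e^{-rn}$. Summing over $n\geq0$ gives $\Exp_A[(T^*-\sigma-s)^+]\leq M-1$, and the claim follows from $\lceil x\rceil\leq x+1$.
\end{proof}

We can now prove the theorem of \citet{SF17}, without their assumption \eqref{second}.

\begin{theorem}\label{thm:main}
Assume \eqref{KL}. The gap rule with threshold \eqref{thrG} belongs to $\Delta_{\alpha,\beta}(\cP_m)$, and the gap-intersection rule with thresholds \eqref{thrGI} belongs to $\Delta_{\alpha,\beta}(\cP_{\ell,u})$. In both cases, for every $A\in\cP$, as $\alpha,\beta\to0$ at arbitrary rates,
\[
\Exp_A[T^*]\ \sim\ N_A(\alpha,\beta)\ \sim\ L.
\]
For $\cP_m$ we have $L=|\log(\alpha\wedge\beta)|/(\eta_0^A+\eta_1^A)$, and for $\cP_{\ell,u}$
\[
L=\begin{cases}
\max\big\{|\log\beta|/\eta_0^A,\ |\log\alpha|/(\eta_0^A+\eta_1^A)\big\} & \text{if }|A|=\ell,\\[2pt]
\max\big\{|\log\beta|/\eta_0^A,\ |\log\alpha|/\eta_1^A\big\} & \text{if }\ell<|A|<u,\\[2pt]
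\max\big\{|\log\alpha|/\eta_1^A,\ |\log\beta|/(\eta_0^A+\eta_1^A)\big\} & \text{if }|A|=u.
\end{cases}
\]
If \eqref{second} also holds, then $\Exp_A[T^*]\leq L+O(\sqrt L)$.
\end{theorem}

\begin{proof}
Admissibility is Theorems~\ref{thm:errG} and~\ref{thm:errGI}, and it gives $N_A(\alpha,\beta)\leq\Exp_A[T^*]$. Apply Lemma~\ref{lem:catch} at the deterministic time $n=\lceil L\rceil$. Since $h_C\leq nI_C$ for every $C\in\cN$,
\[
\Exp_A[T^*]\leq L+1+M+\frac1{2r}\sum_{C\in\cN}\Exp_A\big|\lambda^{A,C}(n)-nI_C\big|.
\]
The walks $\lambda^{A,C}$ do not depend on $\alpha$ or $\beta$. So the last sum is $O(\sqrt L)$ under \eqref{second}, and $o(L)$ in general by \eqref{lln}. Together with \eqref{LB}, this proves both equivalences.

It remains to read $L$ off the table. The largest values of $h_C/I_C$ in its three rows are
\[
\frac{|\log\beta|}{\eta_0^A},\qquad\frac{|\log\alpha|}{\eta_1^A},\qquad\frac{|\log\alpha|\vee|\log\beta|}{\eta_0^A+\eta_1^A},
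\]
where the third is $0$ if no swap exists. For $\cP_m$ only the third row is present. For $\cP_{\ell,u}$, the first row, when present, makes $|\log\beta|$ redundant in the third value, and the second row does the same for $|\log\alpha|$.
\end{proof}

\begin{remark}
The choice $\ell=0$, $u=K$ is the case of no prior information. The rule is then the intersection rule of \citet{DB12}, and $L=\max\{|\log\beta|/\eta_0^A,\,|\log\alpha|/\eta_1^A\}$ for every $A\subset[K]$.
\end{remark}

\subsection{Optimality up to an additive constant}

The following consequence is not needed for Theorem~\ref{thm:main}. It shows that the two lemmas contain more than the first-order statement.

\begin{corollary}\label{cor:add}
Assume \eqref{KL} and let $M':=M+|\cN|/r$. For all $\alpha,\beta\in(0,1)$ and all $(T,d)\in\Delta_{\alpha,\beta}(\cP)$,
\[
\Exp_A[T^*]\leq\Exp_A[T]+M'\,\big(1+\Pro_A(d\neq A)\,|\log(\alpha\wedge\beta)|\big).
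\]
In particular, $\Exp_A[T^*]=N_A(\alpha,\beta)+O(1)$ whenever $(\alpha+\beta)\,|\log(\alpha\wedge\beta)|$ stays bounded.
\end{corollary}

\begin{proof}
We may assume $\Exp_A[T]<\infty$. Take $\sigma=T$ in Lemma~\ref{lem:catch}, and bound each $\Exp_A[Y_C(T)]$ by Lemma~\ref{lem:small}, using $h_C\leq|\log(\alpha\wedge\beta)|$.
\end{proof}

\begin{remark}
The condition on the rates holds if $|\log\alpha|/|\log\beta|$ stays away from $0$ and $\infty$. For $\cP_m$, no such condition is needed against competitors that always report $m$ streams, since for them $\Pro_A(d\neq A)\leq\alpha\wedge\beta$. This recovers the second-order optimality of the gap rule, due to \citet{LS26}, without second moments.
\end{remark}

\section{Conclusions}\label{sec:concl}

The optimality of the gap and gap-intersection rules reduces to two estimates of the shortfall: it is small when an admissible test stops, and it is cheap to make up. The form of the rules and of the prior information enters these estimates only through Lemma~\ref{lem:nb}.

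The brevity has a price. The constants are crude, especially in their dependence on $K$, and for fixed $\alpha,\beta$ the bound \eqref{LB} is less sharp than the lower bound of \citet{SF17}. Neither point affects Theorem~\ref{thm:main}. The argument also uses the i.i.d.\ structure, in Wald's identity and in the restart, so it does not replace the proofs of \citet{SF19} and \citet{XF23} for temporally dependent data.

\end{document}
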